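# Broken color symmetry and dense level crossings in the quantum coloring of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $q$-coloring of random $c$-regular graphs in a transverse field, for large $q$ and $c\sim 2aq\ln q$ with $0<a<1$, which is the colorable range. We prove a variational formula for the ground state energy. Below a critical field the color symmetry is broken, and for $a\ge5/6$ the limiting transition is of first order. Every interval of fields below the transition contains, for large $q$, a field where the gap is exponentially small even in the color-symmetric sector. No monotone annealing of subexponential duration can traverse such an interval while remaining near the ground state. This establishes, for many colors, the dense level crossings predicted by Bapst, Semerjian and Zamponi.

## I. Introduction

The quantum adiabatic algorithm [1] seeks the minimum of a cost function by following the ground state while a transverse field is lowered to zero. Small spectral gaps limit its speed. On random instances they can come from a first order transition [2], or from avoided crossings at lower fields [3,4]. Foini, Semerjian and Zamponi [5] showed on a toy model that a competition between energy and entropy can produce a continuum of such crossings.

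Bapst, Semerjian and Zamponi [6] tested this scenario on the coloring of random regular graphs, with $q=4$ colors and degrees $c=9,13$. Using the cavity method and Monte Carlo simulations, they found a third order transition and indirect evidence of crossings below it. They did not compute the gap. The review [7] suggested that the transition becomes first order for large $q$ and $c$, a regime beyond numerical reach. Rigorous results exist for the quantum random energy model and its $p$-spin approximations [8], and for weak quantum perturbations of models with classical energy barriers [9]. We know of none on the phase diagram or the crossings of the quantum coloring model.

We treat this model for large $q$. Our main results are *(i)* its zero temperature phase diagram, including a proof that the limiting transition is first order near the colorability threshold, and *(ii)* a proof that exponentially small gaps become dense throughout the low-field phase and prevent adiabatic evolution.

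The mechanism is again a competition between energy and entropy, but it involves a symmetry breaking absent from [6]. Some vertices are packed into a few oversized color classes, at the price of violated edges, so that the others can delocalize over the remaining colors. The number of oversized classes varies with the field, and each change of this number requires tunneling. Unequal color classes are also known to occur in the classical Potts spin glass with many colors [10].

Section II defines the model and states the results. Section III derives the phase diagram and Section IV the crossings. Two technical computations are deferred to the Appendices.

## II. The coloring problem with many colors and its quantum version

### A. The classical problem

Let $G$ be a uniformly random $c$-regular graph on $N$ vertices. A coloring $\sigma\in\{1,\dots,q\}^N$ has classes $V_s=\{i:\sigma_i=s\}$. Its energy is $\sum_sL(V_s)$, where $L(S)$ counts the edges inside $S$.

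We fix $a\in(0,1)$ and let $c=c(q)$ satisfy $c/(2q\ln q)\to a$. The graph is then typically colorable [11], and the clustered phase corresponds to $a>1/2$ [12]. "For large $q$, w.h.p." means that for every sufficiently large fixed $q$ the probability tends to one as $N\to\infty$. We set
$$\alpha=c/q,\qquad \Lambda=\alpha N/q .$$
The *mass* of a set $S$ is $q|S|/N$, and $m_s$ is the mass of $V_s$. A typical set of mass $f$ spans about $\Lambda f^2/2$ edges.

Let $h(\theta)=1-\theta+\theta\ln\theta$ on $[0,1]$. Put $\theta(f)=0$ for $f\le1/a$, and define it by $h(\theta(f))=1/(af)$ for $f>1/a$. The sparsest sets are described by
$$W(f)=\theta(f)f^2/2,\qquad D(f)=f^2/2-W(f).$$

**Lemma 1.** Fix $\varepsilon>0$ and $y,f$ with $f>1/a$, $0<yf<1$. For large $q$, w.h.p.:

- **(R1)** Every real vector $v$, with mean $\bar v$, satisfies $\sum_i(\sum_{j\sim i}v_j-c\bar v)^2\le9c\sum_iv_i^2$.
- **(R2)** Every set $S$ satisfies $L(S)\ge\Lambda[W(u)-\varepsilon u^2]$, where $u$ is its mass.
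- **(R3)** There are $\lfloor yq\rfloor$ disjoint sets $F_s$ with $\big|\sum_s|F_s|-yfN\big|\le\varepsilon N$ and $\sum_sL(F_s)\le\alpha N[yW(f)+\varepsilon]$.

Property (R1) follows from Friedman's theorem [13]: for fixed $c\ge3$, the nontrivial adjacency eigenvalues have modulus at most $2\sqrt{c-1}+o(1)$ w.h.p. The other two properties are proved in Appendix A.

A *good sequence* is a sequence of graphs with $q\to\infty$ and $N\ge q^3$ that satisfies (R1)–(R3) with $\varepsilon\to0$. We require (R3) for each rational pair $(y,f)$, and it then holds for all pairs by continuity. By a diagonal argument, a property that holds eventually along every good sequence holds for large $q$, w.h.p. Except in Appendix A, $o(1)$ refers to such a sequence. Constants $C$ are independent of $q$ and $N$, and $\operatorname{av}$ denotes a uniform average.

### B. Definition of the quantum model

Let $H_P$ be the diagonal operator given by the classical energy. Let $P_i$ project site $i$ on $|+\rangle=q^{-1/2}\sum_s|s\rangle$. The Hamiltonian of [6] is $H_P-\Gamma\sum_i(qP_i-1)$. Dropping a constant, we write it as
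$$H(g)=H_P-g\alpha\sum_iP_i,\qquad \Gamma=g\,c/q^2 .$$
For $g>0$ the Perron–Frobenius theorem gives a unique positive ground state $\psi_0$, of energy $E_0(g)$. It is continuous in $g$ and invariant under color permutations.

We denote the spectral gap by $\Delta(g)$, and the gap among color-symmetric states by $\Delta_{\rm sym}(g)$. The latter is the relevant one for annealing, which starts from $|+\rangle^{\otimes N}$ and preserves the symmetry.

### C. Statement of the results

We shall describe a color by the masses $\ell$ of its mobile vertices and $f$ of its pinned vertices, and write $m=\ell+f$. For probability measures $\nu$ on pairs $(\ell,f)\in[0,\infty)^2$ with $\int m\,d\nu=1$, define
$$\mathcal E_g(\nu)=\int\Big[\frac{m^2}2-D(f)\Big]d\nu-gA(\nu)^2,\qquad A(\nu)=\int\sqrt\ell\,d\nu. \tag{1}$$
Let $e(g)$ be the minimum of $\mathcal E_g$ and $\mathcal M(g)$ the set of minimizers. Put $Y(g)=\{\nu(f>0):\nu\in\mathcal M(g)\}$. A color is *large* if $m_s>m_*=(1+1/a)/2$, and $K(\sigma)$ is the number of large colors.

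**Theorem 1 (phase diagram).**

(i) Fix $g,\varepsilon>0$. For large $q$, w.h.p., $|E_0(g)/(\alpha N)-e(g)|\le\varepsilon$. Moreover $K/q$ is within $\varepsilon$ of $Y(g)$ with probability at least $1-\varepsilon$ in the ground state.

(ii) There is $g_c\in(1/2,1]$ such that for $g>g_c$ the only minimizer is the paramagnet $\delta_{(1,0)}$, with $e(g)=1/2-g$. For $0<g<g_c$ one has $Y(g)\subset(0,a)$, and $\max Y(\tilde g)<\min Y(g)$ whenever $g<\tilde g<g_c$.

(iii) If $a\ge5/6$, then $e'$ is discontinuous at $g_c$.

By concavity, $-e'(g)$ is the limit of the transverse magnetization $\operatorname{av}_i\langle P_i\rangle$ wherever the derivative exists. Part (iii) therefore describes a jump of this magnetization.

**Theorem 2 (level crossings).** Fix any $0<g_1<g_2<g_c$. There is $\kappa>0$ such that, with $\tau=\exp(\kappa N/q^{3/2})$, the following hold for large $q$, w.h.p.

(i) $\Delta(g)\le1/\tau$ for every $g\in[g_1,g_2]$.

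(ii) $\Delta_{\rm sym}(g)\le1/\tau$ for some $g\in[g_1,g_2]$.

(iii) Let $g(t)$ be any continuous, piecewise smooth, nonincreasing schedule from $g_2$ to $g_1$, of duration at most $\tau$. Whatever the initial state, the Schrödinger evolution has $\langle H\rangle-E_0\ge\kappa\alpha N/q^3$ at some time.

Part (ii) applies simultaneously to any finite family of intervals. The crossings thus become dense in $(0,g_c)$ as $q\to\infty$.

## III. The phase diagram in a transverse field

### A. Solutions of the variational problem

Since $\theta(f)\to1$, we have $D(f)\le f^2/4+C$, and hence
$$\mathcal E_g(\nu)\ge\tfrac14\textstyle\int m^2d\nu-C. \tag{2}$$
In the Wasserstein-1 topology, $\mathcal E_g$ is lower semicontinuous with compact sublevel sets. So $\mathcal M(g)$ is nonempty and compact, and minimizing sequences approach it.

Consider the measure $(1-y)\delta_{(\ell,0)}+y\delta_{(0,1/a)}$, with $y\le a$ fixed by the mean. Its energy is $(1-y)\ell^2/2-g(1-y)^2\ell$. Taking $\ell$ small gives $e(g)<0$. The integrand in (1) is nonnegative, so every minimizer has $A>0$.

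Let $\nu\in\mathcal M(g)$ and $B=gA(\nu)$. For every $\nu'$ we have $-gA(\nu')^2\le gA(\nu)^2-2BA(\nu')$, with equality at $\nu'=\nu$. Thus $\nu$ also minimizes the linear functional $\int[m^2/2-D-2B\sqrt\ell]\,d\nu'$, and every minimizer of that functional lies in $\mathcal M(g)$.

The optimal value of the linear problem is convex in the prescribed mean. Let $\mu$ be a subgradient at mean one. Then $\nu$ is supported on the global minima of
$$\Omega(\ell,f)=m^2/2-D(f)-\mu m-2B\sqrt\ell .$$
At fixed $f$, the unique minimizing $\ell$ is positive and solves
$$m-\mu=B/\sqrt\ell. \tag{3}$$
Call this common value $k(f)$. Then
$$k-\frac{B^2}{k^2}=f-\mu,\qquad \Phi(f):=\min_\ell\Omega(\ell,f)-\min_\ell\Omega(\ell,0)=\int_0^fk(u)\,du-D(f). \tag{4}$$

Since $0<k'<1$, the function $\Phi$ is strictly concave on $[0,1/a]$. It is differentiable at $1/a$, because $h'(0)=-\infty$ gives $W'(1/a)=0$. It therefore has no minimum in $(0,1/a]$. As the mean mass is $1<1/a$, we obtain the following structure.

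> **(S)** The minima of $\Omega$ consist of one *light* point $(\ell_0,0)$ with $\ell_0\le1$, and possibly of *heavy* points with $f>1/a$. The heavy points have $\nu$-weight $y<a$, and $\Phi\ge0$.

In particular $y=\nu(m>m_*)$, and the map $\nu\mapsto\nu(m>m_*)$ is continuous at every minimizer. Hence $Y(g)$ is compact.

At given $g$, a minimizer is determined by its $m$-marginal. Indeed, $\ell_0$ is the bottom of the support of this marginal. Equation (3) and $B=gA$ give $g\int(m-\mu)^{-1}d\nu=1$, which fixes $\mu<\ell_0$. Then $B=\sqrt{\ell_0}(\ell_0-\mu)$, and (3) gives $\ell$ as a function of $m$.

**Proof of Theorem 1(ii).** We have $A^2\le1-\int f\,d\nu$, and $A=1$ only for the paramagnet. Comparing minimizers at two fields shows that $A$ is nondecreasing in $g$. The fields where the paramagnet is optimal therefore form a closed half-line $[g_c,\infty)$, with uniqueness for $g>g_c$.

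The inequality $e(g)<0$ gives $g_c>1/2$. The inequality $D(f)\le f+(m-1)^2/2$ gives $\mathcal E_1\ge-1/2$, so $g_c\le1$. Below $g_c$, (S) gives $0<y<a$.

Now take minimizers at $g<\tilde g<g_c$, so that $B<\tilde B$. By (4), $\tilde k(u)-k(u)$ has the sign of
$$(\tilde B^2-B^2)/k(u)^2-(\tilde\mu-\mu),$$
which is strictly decreasing in $u$. Let $f$ and $\tilde f$ be heavy zeros of $\Phi$ and $\tilde\Phi$. Since both functions are nonnegative,
$$\int_0^f(\tilde k-k)\ \ge\ 0\ \ge\ \int_0^{\tilde f}(\tilde k-k).$$
The second inequality forces $\tilde k-k$ to become negative before $\tilde f$, and it then stays negative. Hence $\tilde\mu>\mu$, and the first inequality gives $f\le\tilde f$.

The solution $m$ of (3) increases with $f$, and strictly with $\mu$ and $B$. So the light mass and all heavy masses are strictly larger at $\tilde g$. Both means equal one, and therefore $\tilde y<y$. ∎

This argument exhibits the competition between energy and entropy. A heavy color has $W(f)>0$, so it contains violated edges. A stronger field packs the pinned vertices into fewer colors, each with at least as high a cost $W(f)$.

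### B. Order of the transition

**Proof of Theorem 1(iii).** Suppose that minimizers converge to the paramagnet along a sequence $g\uparrow g_c$. Then $(\mu,B)\to(1-g_c,g_c)$. Heavy zeros of $\Phi$ stay bounded, since $\Phi(f)\ge W(f)-\mu f$. The limiting $\Phi$ thus vanishes at some $f\ge1$.

Along the line $(\mu,B)=(1-g,g)$, Eq. (4) shows that $k$, and hence $\Phi$, increases with $g$. To reach a contradiction it suffices to prove $\Phi>0$ on $[1,\infty)$ for $\mu=B=1/2$. In that case
$$\Phi(f)=W(f)+1-\frac f2+\min_\ell\Big[\frac{\ell^2}2+\ell\Big(f-\frac12\Big)-\sqrt\ell\Big]>W(f)-\frac{(f-1)(2f-3)}{4f-2},$$
where we dropped $\ell^2/2$. The right side is nonnegative for $1\le f\le3/2$.

For $f>3/2$ it is at least $W(f)-(2f-3)/4$. The tangent bound $h(\theta)\ge1-e^{-2}-2\theta$ gives $4W(f)\ge0.86f^2-f/a$. When $a\ge5/6$, it remains to note that $0.86f^2-3.2f+3>0$, its discriminant being $10.24-10.32$.

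By compactness, some minimizer at $g_c$ has $A<1$. Consequently $e'(g_c^-)\ge-A^2>-1=e'(g_c^+)$. ∎

### C. Upper bound on the energy

For $g\ge g_c$ we use the state $|+\rangle^{\otimes N}$. For $g<g_c$, Sec. III A provides a minimizer supported on the light point and on a single heavy point $(\ell_h,f)$, of weight $y$. Let $x=1-yf$.

Take the sets of (R3) and put the vertices of $F_s$ in the state $|s\rangle$. Put every other vertex in the state proportional to $\sum_s\sqrt{\ell_s}|s\rangle$, where $\ell_s=\ell_h$ for $s\le yq$ and $\ell_s=\ell_0$ otherwise.

By (R1), up to $o(cN)$ there are $cNx^2/2$ edges between mobile vertices and $cNxyf$ edges between mobile and pinned vertices. The energy divided by $\alpha N$ is therefore at most
$$yW(f)+yf\ell_h+\tfrac12\textstyle\int\ell^2d\nu-gA^2+o(1)=e(g)+o(1). \tag{5}$$
Both $E_0/(\alpha N)$ and $e$ are 1-Lipschitz in $g$, so the bound also holds along convergent sequences of fields.

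### D. Lower bound on the energy

We need to identify pinned and mobile vertices in an arbitrary state without destroying its kinetic energy. We do so by a random labeling. Put $R=(\ln\alpha)^{1/4}$ and
$$\mathcal D(F)=\frac{c|F|^2}{2N}-L(F),\qquad w(F)=e^{R^2\mathcal D(F)/\alpha-R|F|},\qquad Z(S)=\sum_{F\subset S}w(F).$$
Given $\sigma$, draw sets $F_s\subset V_s$ independently with law $w/Z(V_s)$. The vertices of $F_s$ are labeled pinned and the others mobile. This defines masses $(\ell_s,f_s)$, and we let $\nu$ be their empirical law over the colors.

Let $U$ be the isometry $|\sigma\rangle\mapsto\sum_{\rm labels}\sqrt{\Pr({\rm labels}\mid\sigma)}\,|\sigma,{\rm labels}\rangle$. For a normalized state $\psi$, put $\Psi=U\psi$ and let $\mathbb E$ denote expectation under $|\Psi|^2$.

*Potential energy.* The entropy of $F_s$ is at most $|V_s|$, so
$$\ln w(V_s)\le\ln Z(V_s)\le\mathbb E[\ln w(F_s)\mid\sigma]+|V_s|.$$
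Thus $\mathcal D(V_s)\le\mathbb E[\mathcal D(F_s)\mid\sigma]+\Lambda m_s(R+1)/R^2$. Applying (R2) to $F_s$ gives
$$L(V_s)/\Lambda\ \ge\ \mathbb E\big[m_s^2/2-D(f_s)\,\big|\,\sigma\big]-o(1)(1+m_s^2). \tag{6}$$

*Effect of the labels on hopping.* With $S=V_s\setminus\{i\}$, define
$$r_{is}=\frac{Z(S\cup\{i\})}{Z(S)}-1,\qquad\rho_{is}=1-(1+r_{is})^{-1/2}\le\min(1,r_{is}).$$
These quantities depend only on the colors $\sigma_{-i}$ of the vertices other than $i$. Adding $i$ to a class as a mobile vertex changes the normalization $Z$ but not the weight $w$. Hence, exactly,
$$U^\dagger\,|s,{\rm mobile}\rangle\langle s',{\rm mobile}|_i\,U=(1-\rho_{is})(1-\rho_{is'})\,|s\rangle\langle s'|_i. \tag{7}$$

Suppose $m_s\le R$. For $F\subset V_s$, let $d_i(F)$ be the number of neighbors of $i$ in $F$, and put $\xi_i=(c|F|/N-d_i(F))/\alpha\le R$. By (R1), the fraction of vertices with $\xi_i>1/(2R)$ is at most $36R^3/\alpha$. For $i\notin V_s$, $r_{is}$ is the mean of $\exp[R^2\xi_i+R^2q/(2N)-R]$ under $w/Z(V_s)$. It follows that
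$$\operatorname{av}_i\rho_{is}\le R/q+2e^{-R/2}+72R^3e^{R^3}/\alpha=o(1). \tag{8}$$
At most $q/R$ colors have $m_s>R$. So $\bar\rho_i=\operatorname{av}_s\rho_{is}$ satisfies $\operatorname{av}_i\bar\rho_i=o(1)$, uniformly in $\sigma$.

For $\chi,\chi'\in\mathbb R^q$, let $O_{\chi\chi'}=\operatorname{av}_i|\chi\rangle\langle\chi'|_i$. Let $\tilde O_{\chi\chi'}$ be the same operator with the mobile label attached to both vectors. If all entries of $\chi$ and $\chi'$ are $O(q^{-1/2})$, the factors in (7) change each vector by $O(\bar\rho_i^{1/2})$ in norm. The Cauchy–Schwarz inequality over $i$ and $\sigma_{-i}$ gives
$$\|U^\dagger\tilde O_{\chi\chi'}U-O_{\chi\chi'}\|=o(1). \tag{9}$$

We also need a finer estimate for a single color. If $m_1\le C$ on the support of $\psi$, then
$$\begin{aligned}\big|\langle\tilde O_{1+}\rangle_\Psi-\langle O_{1+}\rangle_\psi\big|&\le\operatorname{av}_i\sum_{\sigma_{-i}}|\psi(\sigma_{-i},1)|\,(\rho_{i1}+\bar\rho_i^{1/2})\,\|\psi(\sigma_{-i},\cdot)\|\\&\le(C/q)^{1/2}\big(2\,\mathbb E\operatorname{av}_i[\rho_{i1}+\bar\rho_i]\big)^{1/2}=o(q^{-1/2}).\end{aligned} \tag{10}$$

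*Kinetic energy.* Let $\gamma_{ss'}=q\operatorname{Re}\langle\tilde O_{ss'}\rangle_\Psi$. For $s\ne s'$, each term links labeled configurations $\omega,\omega'$ in which one mobile vertex has color $s$ or $s'$ respectively. Let $j,j'$ count the other mobile vertices of these two colors. Then
$$2|\Psi(\omega)\Psi(\omega')|\le\sqrt{\tfrac{j'+1}{j+1}}\,|\Psi(\omega)|^2+\sqrt{\tfrac{j+1}{j'+1}}\,|\Psi(\omega')|^2 .$$
Each $\omega$ occurs $j+1$ times and each $\omega'$ occurs $j'+1$ times. Since $N\ge q^3$, we get, uniformly in $s,s'$,
$$\gamma_{ss'}\le\mathbb E\sqrt{(\ell_s+q/N)(\ell_{s'}+q/N)}\le\mathbb E\sqrt{\ell_s\ell_{s'}}+o(1). \tag{11}$$
This also holds for $s=s'$, where $\gamma_{ss}=\mathbb E\ell_s$.

**Proposition 1.** Along a good sequence, let the field converge to $g>0$ and let $\langle H\rangle_\psi\le E_0+o(\alpha N)$. Then $E_0/(\alpha N)\to e(g)$. In probability, $\nu$ approaches $\mathcal M(g)$ and $K/q$ approaches $Y(g)$. Moreover,
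$$\operatorname{av}_{s,s'}\big|\gamma_{ss'}-\mathbb E\sqrt{\ell_s\ell_{s'}}\big|\to0. \tag{12}$$

**Proof.** Equations (6) and (9) give
$$\frac{\langle H\rangle}{\alpha N}\ge\mathbb E\,\mathcal E_g(\nu)+g\operatorname{av}_{s,s'}\big(\mathbb E\sqrt{\ell_s\ell_{s'}}-\gamma_{ss'}\big)-o(1)\Big(1+\mathbb E\!\int m^2d\nu\Big).$$
By (5), the left side is at most $e(g)+o(1)$. By (2) and (11), $\mathbb E\int m^2d\nu$ is bounded. Now $\mathcal E_g(\nu)\ge e(g)$, and each term of the average is at least $-o(1)$. This yields the energy limit, Eq. (12), and $\mathbb E\,\mathcal E_g(\nu)\to e(g)$. Compactness and Markov's inequality give the convergence of $\nu$. Finally, $K/q=\nu(m>m_*)$. ∎

Theorem 1(i) follows.

## IV. Structure of the low-field phase

### A. A barrier for each color

Theorem 1 controls almost all colors. But $K$ can change through a single color, whose energy scale $\Lambda$ is far below the error in that theorem. We therefore compare a state directly with a modification of itself.

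Let $b=(1/a-1)/4$ and $I=[m_*-b,m_*+b]$, so that $I\subset(1,1/a)$.

**Proposition 2.** Fix $0<g_1<g_2$. There is $\delta>0$ such that the following holds for large $q$, w.h.p. For all $g\in[g_1,g_2]$, every normalized state supported on $\{m_1\in I\}$ has $\langle H\rangle\ge E_0+\delta\Lambda$.

**Proof.** Otherwise there are a good sequence, fields converging to some $g$, and real states $\psi$ supported on $\{m_1\in I\}$ with energy $E_0+o(\Lambda)$. We shall erase color 1 and rebuild it as a light color, which will bring the energy below $E_0$.

*Step 1: fixing the class sizes.* Take a smooth product partition of unity $\sum_j\chi_j^2=1$ in the variables $m_1,\dots,m_q$, with supports in cubes of side $1/q$. Recoloring one vertex changes two variables by $q/N$. So $\sum_j(\chi_j(\sigma)-\chi_j(\sigma'))^2\le Cq^4/N^2$ for colorings $\sigma\sim\sigma'$ that differ at one vertex. The IMS localization identity gives
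$$\sum_j\langle\chi_j\psi|H|\chi_j\psi\rangle-\langle H\rangle_\psi=\frac\Gamma2\sum_{\sigma\sim\sigma'}\psi(\sigma)\psi(\sigma')\sum_j(\chi_j(\sigma)-\chi_j(\sigma'))^2\le\frac{C\alpha q^4}N=o(\Lambda).$$
Replace $\psi$ by the normalized piece of lowest energy. Then $|m_s-\bar m_s|\le1/q$ on its support, for deterministic masses $\bar m_s$ of mean one.

By Proposition 1, along a subsequence the empirical law of the $\bar m_s$ converges to the $m$-marginal of a minimizer $\nu_*$. This marginal determines $\nu_*$, so $\nu\to\nu_*$ in probability. Let $\mu,B,\ell_0,A,\Omega$ refer to $\nu_*$, and let $x=\int\ell\,d\nu_*>0$.

*Step 2: the state of a mobile vertex.* Define a unit vector $\varphi$ by
$$\varphi_1=0,\qquad\varphi_s\propto[\max(\bar m_s,\ell_0)-\mu]^{-1}\quad(s\ne1).$$
By (3), the proportionality constant is $(1+o(1))B/\sqrt{xq}$. Hence $\varphi_s=O(q^{-1/2})$ and $g\langle+|\varphi\rangle\to B/\sqrt x$.

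Put $\mathsf h=\operatorname{diag}(\bar m_s)-g|+\rangle\langle+|$. The function $(m-\mu)/(\max(m,\ell_0)-\mu)$ is bounded and continuous, and equals one on the support of $\nu_*$. Therefore
$$\|(\mathsf h-\mu)\varphi\|\to0. \tag{13}$$
Equation (3) also shows that the bounded variable $\operatorname{av}_s\sqrt q\,\varphi_s\sqrt{\ell_s}$ tends to $\sqrt x$ in probability. Together with (9) and (12), this gives the first two of the limits
$$\langle O_{\varphi\varphi}\rangle\to x,\qquad\langle O_{\varphi+}\rangle\to A\sqrt x,\qquad\langle O_{\varphi\varphi}^2\rangle\to x^2. \tag{14}$$

For the third, let $X$ be the fraction of mobile vertices. The operator $X-\tilde O_{\varphi\varphi}$ lies between 0 and 1 and has vanishing mean, so $\|(X-\tilde O_{\varphi\varphi})\Psi\|\to0$. Also $\|(X-x)\Psi\|\to0$. Applying $U^\dagger$ and (9) gives $\|(O_{\varphi\varphi}-x)\psi\|\to0$.

Finally, (10) and (11) give
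$$\sqrt q\,\langle O_{1+}\rangle\le A\,\mathbb E\sqrt{\ell_1}+o(1). \tag{15}$$

*Step 3: replacing color 1.* Let $\Pi=|\varphi\rangle\langle\varphi|$, $t=\sqrt{\ell_0/x}$ and $\zeta=1-\sqrt{1-t^2/q}$. At every site apply the quantum channel with Kraus operators
$$M_0=1-|1\rangle\langle1|-\zeta\Pi+tq^{-1/2}|1\rangle\langle\varphi|,\qquad M_1=|\varphi\rangle\langle1| .$$
One checks that $M_0^\dagger M_0+M_1^\dagger M_1=1$. The channel resets the vertices of color 1 to $\varphi$, and rotates the existing $\varphi$ component slightly toward the emptied color. Appendix B shows that the energy change $\delta E$ obeys
$$\begin{aligned}\frac{\delta E}\Lambda\le{}&\frac{t^4}2\langle O_{\varphi\varphi}^2\rangle-t^2\operatorname{Re}\operatorname{av}_i\langle(\Pi\mathsf h)_i\rangle-2gt\langle O_{\varphi+}\rangle\\&+\bar m_1\langle\varphi|\mathsf h|\varphi\rangle+2g\sqrt q\,\langle O_{1+}\rangle-\Big(1-\frac Cq\Big)\frac{\langle L(V_1)\rangle}\Lambda+o(1).\end{aligned} \tag{16}$$

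By (13) and (14), the first line tends to $\ell_0^2/2-\mu\ell_0-2B\sqrt{\ell_0}$, which is $\min\Omega$. By (6), (13) and (15), the second line is at most $-\mathbb E\,\Omega(\ell_1,f_1)+o(1)$.

The compact set $\{\ell+f\in I\}$ contains no minimum of $\Omega$, by (S). Hence $\delta E\le-\delta'\Lambda$ eventually, for some $\delta'>0$. The output state has energy below $E_0$, a contradiction. ∎

### B. Level crossings

Energy barriers are known to force exponential decay of many-body eigenstates [9]. We need this for a whole spectral subspace, and use the method of Combes and Thomas [14].

Let $\bar H=H-E_0$, and let $\Pi_<$ be its spectral projector on $[0,\delta\Lambda/2]$. Let $Q$ project on $\{m_1\in I\}$. On the range of $Q$, Proposition 2 gives $H_I=Q\bar HQ\ge\delta\Lambda$. Differentiating $e^{-tH_I}Q\Pi_<e^{t\bar H}$ and integrating yields
$$Q\Pi_<=-\int_0^\infty e^{-tH_I}\,Q\bar H(1-Q)\,\Pi_<e^{t\bar H}\,dt. \tag{17}$$

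Put $u=\big||V_1|-\lfloor m_*N/q\rfloor\big|$ and $\lambda=\sqrt{\delta/(4g_2q)}$. The operator $Q\bar H(1-Q)$ has norm at most $g\alpha N$, and its range is supported on $\{u\ge bN/q-2\}$. The Hermitian part of $e^{-\lambda u}H_Ie^{\lambda u}$ differs from $H_I$ by at most $(\cosh\lambda-1)g\alpha N\le\delta\Lambda/4$ in norm. So $\|e^{-\lambda u}e^{-tH_I}e^{\lambda u}\|\le e^{-3\delta\Lambda t/4}$, and (17) gives
$$\|\mathbf 1_{\{u\le1\}}\Pi_<\|\le(4g_2q/\delta)\,e^{-\lambda(bN/q-3)} .$$
The same bound holds for every color.

Let $\Theta$ be the indicator of any event determined by the set of large colors. The commutator $[H,\Theta]$ has norm at most $g\alpha N$, and only involves colorings in which some color has $u\le1$. For small enough $\kappa$ and large $N$ we therefore have
$$\|[H,\Theta]\Pi_<\|\le\tau^{-2}. \tag{18}$$

**Proof of Theorem 2(i) and (ii).** Let $p=\langle\Theta\rangle_{\psi_0}$. The vector $(\Theta-p)\psi_0$ is orthogonal to $\psi_0$ and has squared norm $p(1-p)$. By (18), its Rayleigh quotient for $\bar H$ is at most $\tau^{-2}/[p(1-p)]$.

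For (i), let $\Theta$ indicate that color 1 is large. By symmetry $p=\langle K\rangle/q$. Proposition 1 and Theorem 1(ii) keep this away from 0 and 1, uniformly on $[g_1,g_2]$.

For (ii), choose $y_0$ with $\max Y(g_2)<y_0<\min Y(g_1)$, and let $\Theta=\mathbf 1_{\{K>y_0q\}}$. By Proposition 1, every state with $\langle\bar H\rangle\le\Lambda$ has
$$\langle\Theta\rangle\ge7/8\ \text{ at }g_1,\qquad\langle\Theta\rangle\le1/8\ \text{ at }g_2. \tag{19}$$
By continuity, $p=1/2$ at some intermediate field. The trial vector is color-symmetric, so $\Delta_{\rm sym}\le4\tau^{-2}$ there. ∎

### C. Consequence for quantum annealing

A small gap does not by itself exclude fast adiabatic evolution, so we argue directly.

**Proof of Theorem 2(iii).** Keep $\Theta=\mathbf 1_{\{K>y_0q\}}$. Suppose that the evolving state $\psi$ has $\langle\bar H\rangle\le\kappa\Lambda/q^2$ at all times.

Choose a smooth function $F:\mathbb R\to[0,1]$, supported in $(-1,\delta/2)$ and equal to one near $[0,\delta/4]$. Let $\mathsf F=F(\bar H/\Lambda)$, and let $\Pi_0$ be the spectral projector of $\bar H$ on $[0,\delta\Lambda/4]$. Since $\|\partial_g\bar H\|\le q\Lambda$, the Fourier representation of $F$ gives $\|\partial_g\mathsf F\|\le Cq$. Also $\Pi_0(\partial_g\mathsf F)\Pi_0=0$, because the divided differences of $F$ vanish on $[0,\delta/4]$.

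Let $\xi=\Theta\mathsf F\psi$. Positivity of $\bar H$ and (18) give $\langle\xi|\bar H|\xi\rangle\le\langle\bar H\rangle_\psi+2\tau^{-2}$. Thus both $\|(1-\Pi_0)\psi\|$ and $\|(1-\Pi_0)\xi\|$ are at most $C\sqrt\kappa/q$. It follows that
$$\Big|\frac d{dt}\langle\mathsf F\Theta\mathsf F\rangle\Big|\le\|\mathsf F[H,\Theta]\mathsf F\|+2|\dot g|\,|\langle\psi|\partial_g\mathsf F|\xi\rangle|\le\tau^{-2}+C\sqrt\kappa\,|\dot g|,$$
with $C$ independent of $\kappa$.

For small $\kappa$, the total change over a time $\tau$ is less than $1/4$. But $\langle\mathsf F\Theta\mathsf F\rangle=\langle\Theta\rangle+O(1/q)$, and $\langle\Theta\rangle$ changes by at least $3/4$ by (19). This is a contradiction. ∎

## V. Conclusions

For many colors, the ground state energy of the quantum coloring model is given by (1). Quantum fluctuations break the color symmetry, and the limiting transition is first order for $a\ge5/6$, as suspected in [7]. Below the transition the number of large colors varies strictly with the field. This produces the dense crossings anticipated in [5,6] and rules out adiabatic evolution in subexponential time. The crossings also occur for $a<1/2$, below the clustering threshold of typical classical solutions.

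The threshold on $q$ is not explicit, and the case $q=4$ of [6] remains open. We have not addressed positive temperature or replica symmetry breaking. Theorem 2 also leaves open whether a nonadiabatic evolution can end in a proper coloring.

## Appendix A: Sparse sets in random regular graphs

The first moment rate behind $W$ appears in the work of Kang and McDiarmid on improper colorings [15]. For (R3) we combine a second moment over overlap matrices, as in [16], with Frieze's concentration argument [17].

We work in the configuration model. For fixed $c$ it is simple with probability bounded away from zero, so w.h.p. statements transfer to $G$. Here $o(1)$ refers to $N\to\infty$ followed by $q\to\infty$.

### 1. Proof of (R2)

Fix $f_1$ with $\theta(f_1)\ge1-\varepsilon$. Let $S$ have mass $f\le f_1$, and put $\lambda=\Lambda f^2/2$ and $\theta'=\theta(f)-\varepsilon$. We may assume $\theta'>0$.

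Reveal the partners of the unmatched half-edges of $S$ one at a time. Let $p_j$ be the conditional probability that step $j$ creates an internal edge. On the event $L(S)\le\theta'\lambda$ we have $p_j\ge(c|S|-j-\lambda)_+/(cN)$. Since $\lambda=o(c|S|)$, this gives $\sum_jp_j\ge(1-o(1))\lambda$.

The running value of $\theta'^{\,L(S)}\exp[(1-\theta')\sum_jp_j]$ is a supermartingale. Hence
$$\Pr[L(S)\le\theta'\lambda]\le e^{-(h(\theta')-o(1))\lambda}.$$
The number of sets of this size is at most $(eq/f)^{fN/q}=e^{(h(\theta(f))+o(1))\lambda}$. The difference $h(\theta')-h(\theta(f))$ is bounded below by a positive constant. A union bound therefore gives $L(S)\ge(\theta(f)-\varepsilon)\Lambda f^2/2$ for all sets of mass $f\le f_1$.

For a larger set, averaging over its subsets of size $\lfloor f_1N/q\rfloor$ gives $L(S)\ge(1-3\varepsilon)\Lambda f^2/2$. Rescaling $\varepsilon$ proves (R2).

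### 2. Proof of (R3)

*Reduction to independent edges.* Fix $\theta\in(\theta(f),1)$ and a large integer $J$. Let $k=\lfloor yq/J\rfloor$, and let $n$ be the largest multiple of $k$ not exceeding $yfN/J$. Take $J$ disjoint blocks of $n$ vertices, each with its own $k$ colors.

Reveal the half-edges of one block, vertex by vertex. Each is matched to a given later vertex of the block with conditional probability at most $1/(N-2n)$. A single uniform choice made with probability $p$ is dominated by a Poisson number of uniform choices with mean $-\ln(1-p)$. Apart from loops, the block is thus dominated by a multigraph with independent Poisson edge counts of mean $(1+C/J)c/N$.

In that multigraph a set of $n/k$ vertices spans on average $\lambda=(1+C/J+o(1))\Lambda f^2/2$ edges. Write $h=h(\theta)$, so that $h<1/(af)$. For large $J$ and $q$ there is a fixed $\eta>0$ with
$$\lambda h\le(1-\eta)(n/k)\ln k. \tag{A1}$$

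*Moments.* Let $\mathcal Z$ count the ordered partitions of the block into $k$ equal classes, each spanning at most $\theta\lambda$ edges. The Poisson lower tail gives $\mathbb E\mathcal Z=k^ne^{-k\lambda h+o(n)}$.

For two partitions, let $t_{ss'}n/k$ be the sizes of the intersections of their classes. The matrix $t$ is doubly stochastic. For any $u_s,v_{s'}\in[\theta,1]$, Markov's inequality bounds the logarithm of the probability that both partitions are counted by
$$\lambda\Big[\sum_s(u_s-1-\theta\ln u_s)+\sum_{s'}(v_{s'}-1-\theta\ln v_{s'})+\sum_{s,s'}t_{ss'}^2(1-u_s)(1-v_{s'})\Big]+o(n).$$

Each row and column has at most one entry $t>1/2$. For such an entry set $u_s=v_{s'}=e^{-z}$, where $z=-\ln\theta/(1+t^2)$. The function $\phi(x)=\int_0^ze^{-xr}dr$ is convex. The row, the column and the entry together therefore contribute
$$-2\big[(1-t^2)\phi(1)+t^2\phi(2)\big]+2\theta z\le-2\phi(1+t^2)+2\theta z=-\frac{2h}{1+t^2}\le-2h+th .$$
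Set all remaining $u_s,v_{s'}$ equal to $\theta$, so that each contributes $-h$. Every entry $t\le1/2$ contributes at most $t^2(1-\theta)^2\le2ht^2$. The bracket is thus at most $-2kh+h\sum\min(t,2t^2)$.

There are at most $k^{2n}\exp[-(n/k)\sum t\ln(kt)]$ pairs of partitions with a given matrix, and polynomially many matrices. Using (A1) and $\sum(1/k-t)=0$, we obtain
$$\ln\frac{\mathbb E\mathcal Z^2}{(\mathbb E\mathcal Z)^2}\le\frac nk\max_t\sum_{s,s'}\Big[(1-\eta)\min(t,2t^2)\ln k-\Big(t\ln(kt)-t+\frac1k\Big)\Big]+o(n).$$
For large $k$, entries $t\ge k^{-\eta/2}$ give nonpositive terms. Since $t\ln(kt)-t+1/k\ge0$, every other entry gives at most $2tk^{-\eta/2}\ln k$. Hence $\Pr(\mathcal Z>0)\ge e^{-\varepsilon_kn}$ for large $n$, with $\varepsilon_k=3k^{-\eta/2}\ln k$.

*Concentration.* Let $\mathcal X$ be the largest number of vertices covered by $k$ disjoint sets that span at most $k\theta\lambda$ edges in total. Changing the edges at one vertex changes $\mathcal X$ by at most one. Since $\Pr(\mathcal X=n)\ge e^{-\varepsilon_kn}$, Azuma's inequality for vertex exposure gives $\mathcal X\ge(1-C\sqrt{\varepsilon_k})n$ w.h.p.

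This property survives edge deletion, so it holds in each of the $J$ blocks. We take $\theta$ close to $\theta(f)$, then $J$ and $q$ large, and add empty sets if needed. This proves (R3).

## Appendix B: Energy change under the replacement of a color

We prove (16). Write $n_s=|s\rangle\langle s|$ and $p=\langle+|\varphi\rangle$. Recall that $\varphi_s^2\le C/q$, $\zeta=t^2/(2q)+O(q^{-2})$, $\Lambda=cN/q^2$, and that $|V_1|\le CN/q$ on the support of $\psi$.

The dual channel $X\mapsto M_0^\dagger XM_0+M_1^\dagger XM_1$ acts as
$$n_1\mapsto\frac{t^2}q\Pi,\qquad n_s\mapsto n_s+\varphi_s^2n_1+T_s\quad(s\ne1),\qquad T_s=-\zeta\{\Pi,n_s\}+\zeta^2\varphi_s^2\Pi .$$
We insert this in $H_P=\sum_{(ij)}\sum_sn_{s,i}n_{s,j}$.

*Color 1.* The term $L(V_1)$ is replaced by $(t^4/q^2)\sum_{(ij)}\Pi_i\Pi_j$. The $\Pi_i$ are commuting projectors, so (R1) applies in their joint eigenbasis. It bounds the new term by $\Lambda[t^4O_{\varphi\varphi}^2/2+O(c^{-1/2})]$.

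*Other colors, one endpoint modified.* Let $d_{is}=d_i(V_s)$. These terms sum to $\sum_i\sum_{s\ne1}d_{is}(\varphi_s^2n_1+T_s)_i$.

Apply (R1) to $v_j=\varphi_{\sigma_j}^2$, then the Cauchy–Schwarz inequality on $V_1$. This gives
$$\sum_{i\in V_1}\sum_s\varphi_s^2d_{is}=\Lambda m_1\sum_s\varphi_s^2m_s+O(\sqrt c\,Nq^{-3/2})=\Lambda\Big[\bar m_1\sum_s\varphi_s^2\bar m_s+o(1)\Big].$$

In the anticommutator we replace $d_{is}$ by $\alpha\bar m_s$. By (R1), $\operatorname{av}_i\sum_s(d_{is}-\alpha\bar m_s)^2\le Cc$ on the support of $\psi$. The error is therefore at most
$$2\zeta\sum_i\mathbb E\Big[\sum_s\varphi_s^2(d_{is}-\alpha\bar m_s)^2\Big]^{1/2}\le C\zeta N\sqrt\alpha=o(\Lambda).$$
What remains is $-\zeta\alpha\sum_i\{\Pi,\operatorname{diag}(\bar m_s)\}_i$. The $\zeta^2$ part of $T_s$ contributes $O(cN/q^3)=o(\Lambda)$.

*Other colors, both endpoints modified.* The products $n_1\otimes n_1$ contribute $L(V_1)\sum_s\varphi_s^4\le(C/q)L(V_1)$. Since $\|\sum_s\varphi_s^2T_s\|\le C/q^2$, the mixed products contribute at most $Cc|V_1|/q^2=o(\Lambda)$. Finally,
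$$\Big\|\sum_s\Pi n_s\otimes\Pi n_s\Big\|=\Big(\sum_s\varphi_s^4\Big)^{1/2},\qquad\Big\|\sum_s\Pi n_s\otimes n_s\Pi\Big\|=\max_s\varphi_s^2 .$$
Hence $\|\sum_sT_s\otimes T_s\|\le Cq^{-5/2}$, and the sum over all edges is $o(\Lambda)$.

*Kinetic energy.* We have $M_0^\dagger|+\rangle=|+\rangle-q^{-1/2}|1\rangle+(t/q-\zeta p)|\varphi\rangle$ and $M_1^\dagger|+\rangle=p|1\rangle$. The projector $P=|+\rangle\langle+|$ therefore changes by
$$(p^2+q^{-1})\,n_1-q^{-1/2}\big(|1\rangle\langle+|+{\rm h.c.}\big)+\frac tq\big(|\varphi\rangle\langle+|+{\rm h.c.}\big)-\zeta\{\Pi,P\}+O(q^{-3/2}),$$
with the error in operator norm. We multiply by $-g\alpha$ and sum over the sites. The terms $q^{-1}n_1$ and $O(q^{-3/2})$ give $o(\Lambda)$.

The terms $p^2n_1$ and $\{\Pi,P\}$ combine with the potential terms above into $\Lambda\bar m_1\langle\varphi|\mathsf h|\varphi\rangle$ and $-\zeta\alpha\sum_i\{\Pi,\mathsf h\}_i$, up to $o(\Lambda)$. Collecting all contributions gives (16).
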